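\documentclass[11pt]{article}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Two Triplets of $2\pi/3$-Wedges Are Connected: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Aschner and Katz on directional antennas.
Let each point of a planar set be the apex of a wedge of angle $2\pi/3$, and join two points when each lies in the wedge of the other.
Aschner and Katz gave a rule for orienting the wedges of three points, and proved that any two triplets oriented by this rule, independently of each other, induce a connected graph.
Their proof is a long case analysis in three stages.
Ours is self-contained and needs no case analysis.
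If the triplets are not joined, then their six points form a pinwheel, and summing the inequalities that describe the pinwheel leads to a contradiction.
The argument applies to a wider family of orientations.
\end{abstract}

\section{Introduction}

Let $P$ be a finite planar point set, and let $\alpha$ be an angle.
Place at each $p \in P$ a directional antenna, modeled by a closed wedge $W_p$ of angle $\alpha$ with apex $p$.
Points $p$ and $q$ are \emph{connected} if $q \in W_p$ and $p \in W_q$, and the connected pairs are the edges of the \emph{induced graph} $G_P$.
A tree that spans $G_P$, for some choice of orientations, is called an $\alpha$-ST of $P$, and a shortest such tree is an $\alpha$-MST.

Carmi et al.~\cite{CKLR11} proved that $G_P$ can be made connected whenever $\alpha \ge \pi/3$, and Ackerman et al.~\cite{AGP13} simplified the proof.
To keep the edges short, one would like to orient small groups of nearby points separately, and still be sure that the groups are joined.
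For $\alpha=\pi/2$, Aschner et al.~\cite{AKM13} achieved this with groups of four points, provided that the groups are separated by a line.
For $\alpha=2\pi/3$, Aschner and Katz~\cite{AK14} found a gadget on three points for which no separation is needed: \emph{any two gadgets are joined by an edge}.
From this theorem they derived a $6$-approximation of the $2\pi/3$-MST, as well as a $6$-hop-spanner of the unit disk graph with edges of length at most~$7$.

Biniaz et al.~\cite{BBLM20} later lowered the approximation ratio to $16/3$, and Ashur and Katz~\cite{AK20} lowered it to~$4$.
The latter algorithm orients pairs of points in a way that depends on the neighboring pairs, so it does not yield the theorem on independent triplets.
The only proof of that theorem known to us is the original one.
It treats first the situation where both triplets induce cliques, then the one where a single triplet does, and finally the general one.
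Each stage branches into cases and sub-cases, according to which wedges cover which points.

\paragraph{Our results.}
In Section~\ref{sec:gadget} we recall the gadget of~\cite{AK14} and attach to it one complex number, its \emph{moment}.
In Section~\ref{sec:main} we prove the theorem.
We arrange the six points in a cycle that alternates between the triplets.
If no two neighbors in the cycle are connected, then the wedges form a \emph{pinwheel}: going around the cycle in one of the two directions, every wedge misses the next point, always on the same side.
This gives six linear inequalities.
When they are summed in two groups of three, the relative position of the triplets cancels and only the moments and one angle remain.
The two resulting inequalities contradict each other.
The proof uses only three properties of the gadget, so it finds an edge between any two triplets that have these properties.

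The gadget, and the observation that its bounding rays come in parallel pairs, are due to Aschner and Katz~\cite{AK14}.
Passing from a wedge that misses a point to the next wedge of the same group is a step that occurs within the case analyses of~\cite{AKM13,AK14}; here it is repeated around the whole cycle.
The pinwheel was suggested by viewing the theorem as a statement about covering the plane with translated cones, as in floodlight illumination~\cite{BGLOSU97,JR13}.
No result of these papers is used in the proof.

\section{Wedges of angle $\boldsymbol{2\pi/3}$}

{\bf Notation.}
We identify the plane with $\mathbb{C}$, measure angles in degrees, and write $e(t)=\cos t+i\sin t$.
The \emph{orientation} $\theta_p$ of $W_p$ is the direction of its bisector, taken modulo $360$.
We have $W_p=R_p\cap L_p$, where
\[
R_p=\bigl\{z : \im\bigl((z-p)\,e(60-\theta_p)\bigr)\ge 0\bigr\},
\qquad
L_p=\bigl\{z : \im\bigl((z-p)\,e(-60-\theta_p)\bigr)\le 0\bigr\}
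\]
are the halfplanes bounded by the lines through the right and left rays of $W_p$.
In other words, if directions from $p$ are measured counterclockwise from the bisector, then $W_p$, $R_p$, and $L_p$ consist of the directions in $[-60,60]$, $[-60,120]$, and $[-120,60]$, respectively.
Whenever we move, scale, or reflect points, their wedges go with them.

\subsection{The gadget and its moment}\label{sec:gadget}

The gadget of~\cite{AK14} is defined as follows.
Name the three given points so that $|ac|\le|ab|\le|bc|$; in terms of the angles of $\triangle abc$, this is the order $\angle b\le\angle c\le\angle a$.
(Collinear points are allowed.)
Choose coordinates, reflecting the plane if necessary, in which $b=0$, $c=1$, and $\im a\ge 0$.
In these coordinates, set
\[
\theta_b=0,\qquad \theta_c=120,\qquad \theta_a=240 .
\]

For any triplet $S$ with oriented wedges, define its \emph{moment} by
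\[
m(S)=-\sum_{p\in S} p\,e(-\theta_p).
\]
We call $S$ \emph{balanced} if it has the following properties.

\smallskip\noindent
{\bf Property 1.} Its three orientations are of the form $\theta$, $\theta+120$, $\theta+240$.\\
{\bf Property 2.} Its three wedges have a common point.\\
{\bf Property 3.} $m(S)=r\,e(\gamma)$, where $r\ge 0$ and $|\gamma|\le 30$.
\smallskip

Being balanced does not depend on the coordinates.
Indeed, Property~1 gives $\sum_p e(-\theta_p)=0$, so a translation does not change $m(S)$.
A rotation about the origin changes none of its terms, a scaling multiplies it by a positive number, and reflection in the real axis conjugates it.

\begin{claim}\label{clm:gadget}
Every gadget $S$ is balanced, and $G_S$ is connected.
\end{claim}

\begin{proof}
Property~1 holds by construction.
Write $a=x+iy$, with $y\ge0$.
From $|ac|\le|ab|\le 1$ we get $1/2\le x\le|a|\le 1$, and hence $\arg a\in[0,60]$.
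Thus $W_b$ contains $a$ and $c$.
The direction from $a$ to $b$ is in $[180,240]$, and the direction from $c$ to $b$ is $180$, so $b$ lies in all three wedges.
This gives Property~2 and the edges $ab$ and $bc$.
Finally,
\[
m(S)=e(60)+a\,e(-60)=e(-60)\Bigl(\bigl(x-\tfrac12\bigr)+i\bigl(y+\tfrac{\sqrt3}{2}\bigr)\Bigr).
\]
The last factor has real part in $[0,1/2]$ and imaginary part at least $\sqrt3/2$, so its argument is in $[60,90]$.
Therefore $\arg m(S)\in[0,30]$.
\end{proof}

Notice that if $p$ and $q$ belong to the same balanced triplet and $\theta_q=\theta_p+120$, then the halfplanes $L_p$ and $R_q$ have parallel boundaries and face opposite ways.
By Property~2 they intersect, and so
\begin{equation}\label{eq:cover}
L_p\cup R_q=\mathbb{C}.
\end{equation}

\subsection{Any two gadgets are connected}\label{sec:main}

Let $S_1$ and $S_2$ be balanced triplets.
Rotate the plane so that the orientations of $S_1$ are $0,120,240$.
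Those of $S_2$ are then $\varphi,\varphi+120,\varphi+240$, for some $\varphi$ with $|\varphi|\le 60$.
Label the points of $S_1$ by $x_0,x_2,x_4$ and those of $S_2$ by $x_1,x_3,x_5$, so that the orientation at $x_k$ is
\[
\theta_k=
\begin{cases}
120k & \text{if $k$ is even},\\
120k+\varphi & \text{if $k$ is odd}.
\end{cases}
\]
Indices are taken modulo $6$, and $R_k,L_k$ stand for $R_{x_k},L_{x_k}$.

An edge is defined by four halfplane conditions.
The first lemma shows that, for neighbors in this cycle, two of them are enough when $|\varphi|<60$.
The second shows that neither of these two can fail all the way around the cycle.

\begin{lemma}[Two halfplanes]\label{lem:edge}
Suppose that $\theta_q=\theta_p+\delta$, where $60<\delta<180$.
If $q\in R_p$ and $p\in L_q$, then $p$ and $q$ are connected.
\end{lemma}

\begin{proof}
We may assume that $p\ne q$.
Since $q\in R_p$, the direction from $p$ to $q$, measured from the bisector of $W_p$, is some $t\in[-60,120]$.
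The direction from $q$ to $p$, measured from the bisector of $W_q$, is $s=t+180-\delta$, and $t<s<240$.
Since $p\in L_q$, we have $s\notin(60,240)$.
Hence $-60\le t<s\le 60$, so $q\in W_p$ and $p\in W_q$.
\end{proof}

\begin{lemma}[No pinwheel]\label{lem:pinwheel}
(i) There is an index $k$ with $x_{k+1}\in R_k$.
(ii) There is an index $j$ with $x_j\in L_{j+1}$.
\end{lemma}

\begin{proof}
Suppose that (i) fails, that is,
\[
\im\bigl((x_{k+1}-x_k)\,e(60-\theta_k)\bigr)<0\qquad\text{for all } k .
\]
For even $k$ we have $e(60-\theta_k)=-e(\varphi)\,e(-\theta_{k+1})$, and for odd $k$ the same holds with $-\varphi$ in place of $\varphi$.
Summing over the even indices, and separately over the odd ones, we obtain
\[
\im\bigl(m(S_1)\,e(60)+m(S_2)\,e(\varphi)\bigr)<0,
\qquad
\im\bigl(m(S_2)\,e(60)+m(S_1)\,e(-\varphi)\bigr)<0 .
\]
Write $m(S_1)=r_1e(\gamma_1)$ and $m(S_2)=r_2e(\gamma_2)$, as in Property~3.
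Since $\sin(60+\gamma)\ge 1/2$ for $|\gamma|\le30$, it follows that
\[
0\le\frac{r_1}{2}<-r_2\sin(\gamma_2+\varphi),
\qquad
0\le\frac{r_2}{2}<-r_1\sin(\gamma_1-\varphi).
\]
Multiply these inequalities, and use $2\sin A\sin B=\cos(A-B)-\cos(A+B)\le 1-\cos(A+B)$ together with $|\gamma_1+\gamma_2|\le 60$.
We get
\[
\frac{r_1r_2}{4}
<r_1r_2\sin(\gamma_2+\varphi)\sin(\gamma_1-\varphi)
\le r_1r_2\,\frac{1-\cos(\gamma_1+\gamma_2)}{2}
\le\frac{r_1r_2}{4},
\]
a contradiction.

Part (ii) is the mirror image of (i).
Reflection in the real axis keeps the triplets balanced and exchanges left with right, and the reflected points $x'_k=\overline{x_{-k}}$ are labeled as required, with $-\varphi$ in place of $\varphi$.
Applied to them, (i) says that $x_{-k-1}\in L_{-k}$ for some $k$.
\end{proof}

\begin{theorem}\label{thm:main}
For any two balanced triplets $S_1$ and $S_2$, some point of $S_1$ is connected to some point of $S_2$.
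In particular (Aschner and Katz~\cite{AK14}), if each of $S_1$ and $S_2$ is oriented as a gadget, independently of the other, then $G_{S_1\cup S_2}$ is connected.
\end{theorem}

\begin{proof}
Suppose that there is no edge between $S_1$ and $S_2$.
Since the wedges are closed, this remains true after a sufficiently small rotation of $S_2$, so we may assume that $|\varphi|<60$.
Then $\theta_{k+1}-\theta_k=120\pm\varphi$ lies strictly between $60$ and $180$, and for every $k$,
\[
x_{k+1}\in R_k
\quad\Longrightarrow\quad
x_k\notin L_{k+1}
\quad\Longrightarrow\quad
x_k\in R_{k-1}.
\]
The first implication holds by Lemma~\ref{lem:edge}, as $x_k$ and $x_{k+1}$ are not connected.
The second holds by~\eqref{eq:cover}, as $x_{k+1}$ and $x_{k-1}$ are in the same triplet and $\theta_{k-1}=\theta_{k+1}+120$ modulo $360$.

Start from the index given by Lemma~\ref{lem:pinwheel}(i), and follow these implications once around the cycle.
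We find that $x_k\notin L_{k+1}$ for all $k$, contradicting Lemma~\ref{lem:pinwheel}(ii).
The statement about gadgets now follows from Claim~\ref{clm:gadget}.
\end{proof}

\paragraph{Remark.}
The constant $30$ in Property~3 cannot be increased.
For $30<\gamma\le 60$, give the point $p_k=-e(120k+\gamma)$ the orientation $120k$, where $k$ is taken modulo $3$.
The three wedges contain the origin, and the moment is $3e(\gamma)$.
The direction from $p_k$ to $p_{k-1}$ makes an angle of $\gamma+30>60$ with the bisector at $p_k$, so no two of these points are connected.
Distinct points with equal orientations are never connected either.
Hence there is no edge between this triplet and a slightly translated copy of it.

\paragraph{Remark.}
When the three points of a gadget are collinear, we have $\angle b=\angle c=0$, and we broke the tie by requiring $|ac|\le|ab|$.
The proof in~\cite{AK14} also relies on this inequality, and the theorem is false without it.
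To see this, give $b=0$, $c=30$, $a=1$ the orientations $0,120,240$, and take as the second triplet the gadget $b'=2+12i$, $c'=2-2i$, $a'=2+4i$, with orientations $270,30,150$.
Neither $W_a$ nor $W_b$ contains $a'$ or $b'$, and $W_c$ does not contain $c'$.
Moreover, $W_{c'}$ contains neither $a$ nor $b$, and neither $W_{a'}$ nor $W_{b'}$ contains $c$.
This rules out all nine possible edges between the triplets.

\begin{thebibliography}{9}

\bibitem{AGP13}
E. Ackerman, T. Gelander, and R. Pinchasi.
\newblock Ice-creams and wedge graphs.
\newblock {\em Comput. Geom.}, 46(3):213--218, 2013.

\bibitem{AK14}
R. Aschner and M. J. Katz.
\newblock Bounded-angle spanning tree: Modeling networks with angular constraints.
\newblock arXiv:1402.6096, 2014 (the version discussed here).
Also in {\em Proc. ICALP 2014} and {\em Algorithmica}, 77(2):349--373, 2017.

\bibitem{AKM13}
R. Aschner, M. J. Katz, and G. Morgenstern.
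\newblock Symmetric connectivity with directional antennas.
\newblock {\em Comput. Geom.}, 46(9):1017--1026, 2013.

\bibitem{AK20}
S. Ashur and M. J. Katz.
\newblock A 4-approximation of the $\frac{2\pi}{3}$-MST.
\newblock arXiv:2010.11571, 2020.

\bibitem{BBLM20}
A. Biniaz, P. Bose, A. Lubiw, and A. Maheshwari.
\newblock Bounded-angle minimum spanning trees.
\newblock In {\em Proc. 17th Scandinavian Sympos. and Workshops on Algorithm Theory}, 2020.

\bibitem{BGLOSU97}
P. Bose, L. Guibas, A. Lubiw, M. Overmars, D. Souvaine, and J. Urrutia.
\newblock The floodlight problem.
\newblock {\em Internat. J. Comput. Geom. Appl.}, 7:153--163, 1997.

\bibitem{CKLR11}
P. Carmi, M. J. Katz, Z. Lotker, and A. Ros\'en.
\newblock Connectivity guarantees for wireless networks with directional antennas.
\newblock {\em Comput. Geom.}, 44(9):477--485, 2011.

\bibitem{JR13}
R. Jaume and G. Rote.
\newblock Recursively-regular subdivisions and applications.
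\newblock arXiv:1310.4372, 2013.

\end{thebibliography}
\end{document}
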